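\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\id}{\mathrm{id}}
\newcommand{\var}{\mathrm{var}}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title[A short proof of the Bump--Nakasuji--Naruse conjecture]
{Demazure--Lusztig recursions and a short proof of the
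Bump--Nakasuji--Naruse conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M15, 20C08; Secondary 14C17, 22E50}
\keywords{Casselman basis; Schubert variety; Demazure--Lusztig operator;
motivic Chern class}

\begin{abstract}
Aluffi, Mihalcea, Sch\"urmann and Su computed the motivic Chern classes of
Schubert cells by Demazure--Lusztig operators. They deduced that a transition
coefficient for Casselman's basis is a product of Gindikin--Karpelevich type
exactly when a Schubert variety is smooth at a given point, as conjectured by
Bump, Nakasuji and Naruse. We prove this in all Lie types from a two-term
recursion, a congruence and a degree count. The proof uses no motivic Chern
transformation, no resolution of singularities and no stable envelopes, and it
also gives the holomorphy conjecture of Bump and Nakasuji. Separately, we
derive the recursion for motivic Chern classes directly from their defining
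axioms, and we recover the formula for the transition coefficients in terms of
these classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/B$ be the flag manifold of a connected complex reductive group, and
let $T\subseteq B$ be a maximal torus. The motivic Chern transformation
$\MC_y\colon K_0^T(\var/X)\to K_T(X)[y]$ of \cite{BSY,FRW,AMSS} is the additive
map on the Grothendieck group of $T$-varieties over $X$ characterized by
\begin{equation}\label{E:axiom}
\MC_y[f\colon Z\to X]=f_*\lambda_y(T^*Z)
\qquad\text{for $Z$ smooth and projective,}
\end{equation}
where $\lambda_y(E)=\sum_j[\wedge^jE]\,y^j$. Aluffi, Mihalcea, Sch\"urmann and
Su \cite{AMSS} calculated its values on Schubert cells. With them they settled
two conjectures of Bump, Nakasuji and Naruse \cite{BN1,BN2,NN} on the
principal series of $p$-adic groups.

This paper gives simpler proofs of the four theorems in the introduction of
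\cite{AMSS}, which we restate with the same numbers. The main gain is for the
factorization criterion, Theorem~\ref{thm:BNN}.

\subsection{Statement of results}
Let $R\supset R^+$ be the roots and the positive roots, $\alpha_1,\dots,\alpha_r$
the simple roots, and $W$ the Weyl group, with simple reflections $s_i$, length
$\ell$ and longest element $w_0$. Write $e_w=wB$ for the $T$-fixed points,
$X(w)^\circ=Be_w$ and $Y(w)^\circ=B^-e_w$ for the Schubert cells, and $Y(w)$ for
the closure of $Y(w)^\circ$. Then $Y(u)$ has codimension $\ell(u)$, and it
contains $e_w$ if and only if $u\le w$. The $\bbP^1$-bundle
$\pi_i\colon X\to G/P_i$ attached to $\alpha_i$ gives operators on $K_T(X)[y]$:
\[
\partial_i=\pi_i^*\pi_{i*},\qquad
\cT_i=\lambda_y(T^*_{\pi_i})\,\partial_i-1,\qquad
\cT_i^\vee=\partial_i\,\lambda_y(T^*_{\pi_i})-1 .
\]

\begin{theorem}\label{thm:rec}
If $ws_i>w$, then $\cT_i$ sends $\MC_y(X(w)^\circ)$ to $\MC_y(X(ws_i)^\circ)$.
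\end{theorem}

Our proof uses only additivity and \eqref{E:axiom}. Its one calculation also
underlies the proof in \cite[\S5]{AMSS}. Performing it on the Grothendieck
group removes the need for Bott--Samelson resolutions, their boundary divisors,
and the general Verdier--Riemann--Roch theorem.

\subsection{Applications to Casselman's problem}
By Lusztig \cite{Lu}, the $\cT_i^\vee$ satisfy the braid relations and
$(\cT_i^\vee+1)(\cT_i^\vee+y)=0$. Products along reduced words therefore define
invertible operators $\cT_w^\vee$ on $K_T(X)[y^{\pm1}]$. Set
\[
D_u=(\cT^\vee_{w_0u})^{-1}[\mathcal O_{e_{w_0}}].
\]
This is the class denoted $\MC_y^\vee(Y(u)^\circ)$ in
\cite[Definition~6.1]{AMSS}; its definition does not involve $\MC_y$. Put
\[
a_{u,w}=\frac{D_u|_w}{D_w|_w},\qquad
m_{u,w}=\sum_{v\ge u}a_{v,w},\qquad
r_{u,w}=a_{u,w}\big|_{y\mapsto y^{-1}} .
\]
Equivalently, $D_u=\sum_w a_{u,w}b_w$, where $b_w$ is the multiple of
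$[\mathcal O_{e_w}]$ that agrees with $D_w$ at $e_w$. So $m_{u,w}$ and $r_{u,w}$
are the coefficients studied in \cite{AMSS}. We identify them with the $p$-adic
coefficients in \S\ref{s:padic}. For $u\le w$, split the inversion set
$\Inv(w)=\{\beta\in R^+: s_\beta w<w\}$ into
\[
S(u,w)=\{\beta\in\Inv(w): s_\beta w\ge u\},\qquad
N(u,w)=\Inv(w)\smallsetminus S(u,w).
\]
Let $\vee$ be the involution $e^\lambda\mapsto e^{-\lambda}$, $y\mapsto y^{-1}$.

\begin{theorem}\label{thm:loc}
Let $u\le w$. Then
\[
\textup{(a)}\qquad
m_{u,w}=\left(\frac{\MC_y(Y(u))|_w}{\MC_y(Y(w)^\circ)|_w}\right)^{\!\vee}.
\]
\textup{(b)} If $e_w$ is a smooth point of $Y(u)$, then
$m_{u,w}=\lambda_{y^{-1}}(M)/\lambda_{-1}(M)$ for the $T$-module
$M=T_{e_w}Y(u)/T_{e_w}Y(w)$.
\end{theorem}

\begin{theorem}[Geometric Bump--Nakasuji--Naruse conjecture]\label{thm:BNN}
Let $u\le w$. Then $e_w$ is a smooth point of $Y(u)$ if and only if
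\begin{equation}\label{E:BNN}
m_{u,w}=\prod_{\beta\in S(u,w)}\frac{1+y^{-1}e^\beta}{1-e^\beta}.
\end{equation}
The equivalence remains true when $y$ is specialized to any complex number other
than $0$ and $-1$.
\end{theorem}

\begin{theorem}\label{thm:hol}
Let $u\le w$. After multiplication by $\prod_{\beta\in S(u,w)}(1-e^\beta)$, both
$m_{u,w}$ and $r_{u,w}$ are holomorphic on $T$.
\end{theorem}

In \cite{AMSS}, Theorems~\ref{thm:BNN} and~\ref{thm:hol} are deduced from
Theorem~\ref{thm:loc}. That theorem rests on two orthogonality relations, one of
them obtained from $K$-theoretic stable envelopes. Later work of Mihalcea and Su
\cite{MS} allows one to avoid the stable envelopes. In either case
\eqref{E:BNN} comes from evaluating $\MC_y(Y(u))$ at a smooth point. It thus
depends on the existence of $\MC_y$, which is established using equivariant
resolution of singularities and weak factorization. The treatments in
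\cite{LSZZ,BC} quote the result, and we know of no earlier proof that avoids
$\MC_y$.

We argue by induction on $\ell(w)$ instead. At a smooth point, the two sides of
\eqref{E:BNN} have the same residue along each divisor $e^\beta=1$, because both
residues are determined by the pair $(u,s_\beta w)$. The difference is then a
polynomial. A degree count makes it constant, and its constant term is zero.
For the converse, the lowest order term of \eqref{E:BNN} says that $Y(u)$ meets a
certain coordinate subspace with multiplicity one. The whole proof of
Theorem~\ref{thm:BNN} consists of \S\ref{s:K}, \S\ref{ss:rec} and
\S\ref{s:smooth}. The transformation $\MC_y$ occurs only in
Theorems~\ref{thm:rec} and~\ref{thm:loc}(a), whose statements presuppose it.

Several ingredients are known. Up to normalization, \eqref{E:rec} is the
recursion for the Yang--Baxter basis of \cite{LLT}, which was linked to
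Casselman's problem in \cite{BN1,NN,BN2}. Our congruence is the
Goresky--Kottwitz--MacPherson condition; it is used for holomorphy in
\cite[Theorem~7.4]{AMSS}, where Okounkov is credited. Determining a class by
divisibility and a degree bound is the idea behind the uniqueness of stable
envelopes \cite{Ok,FRW}. What we add is to run that argument on the smooth locus
of $Y(u)$ alone, against an explicit class of its normal bundle. The converse
follows the route of \cite{AMSS}, and of unpublished work of Naruse reported
there, through Kumar's smoothness criterion \cite{Ku}. We include a short proof
of the implication needed, in the spirit of Brion \cite{Br}.

\section{Equivariant $K$-theory and Demazure--Lusztig operators}\label{s:K}

In this section we write $\cT_i^\vee$ in a convenient form. Throughout the paper,
\[
t=-y^{-1},\qquad p_\gamma=\frac{1-e^\gamma}{1-te^\gamma}\quad(\gamma\in R).
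\]
Let $\bbK$ be the field of rational functions on $T$, with $y$ adjoined. By the
localization theorem, $f\mapsto(f|_w)_{w\in W}$ identifies
$K_T(X)\otimes_{K_T(\mathrm{pt})}\bbK$ with the space of functions $W\to\bbK$. We
write $f(w)$ for $f|_w$. The quadratic relation reads
\begin{equation}\label{E:quad}
t(\cT_i^\vee)^2=(1-t)\cT_i^\vee+1 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $g=\cT_i^\vee f$. For every $w\in W$, with $p=p_{w\alpha_i}$,
\[
f(ws_i)=(1-p)f(w)+tp\,g(w),\qquad g(ws_i)=(1-tp)\,g(w)+p\,f(w).
\]
\end{lemma}

\begin{proof}
Put $z=e^{w\alpha_i}$. The fiber of $\pi_i$ through $e_w$ has fixed points $e_w$
and $e_{ws_i}$, with cotangent characters $z$ and $z^{-1}$. Localization on this
fiber gives
\begin{equation}\label{E:fiber}
g(w)=\frac{1+yz}{1-z}f(w)+\frac{1+yz^{-1}}{1-z^{-1}}f(ws_i)-f(w).
\end{equation}
Hence $t(1-z)g(w)=(1-tz)f(ws_i)-(1-t)zf(w)$, which is the first formula. For the
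second, apply the first to $g$ and use $t\cT_i^\vee g=(1-t)g+f$.
\end{proof}

By \eqref{E:fiber} and \eqref{E:quad}, the value of $(\cT_i^\vee)^{\pm1}f$ at $w$
is a linear combination of $f(w)$ and $f(ws_i)$. We record a consequence.

\begin{remark}\label{rmk:supp}
If fewer than $\ell(w_0)$ operators $(\cT_i^\vee)^{\pm1}$ are applied to a
function supported at $w_0$, the result vanishes at $\id$.
\end{remark}

\section{Motivic Chern classes of Schubert cells}\label{s:MC}

In this section we prove Theorem~\ref{thm:rec} by lifting $\cT_i$ to the
Grothendieck group. Given an equivariant map $f\colon Z\to X$, let
$Z'=Z\times_{G/P_i}X$, with projections $\rho\colon Z'\to Z$ and
$f'\colon Z'\to X$. The graph of $f$ is a closed copy of $Z$ in $Z'$. Fiber
products respect the scissor relations, so
\[
\Theta_i[Z\to X]:=[Z'\to X]-[Z\to X]=[Z'\smallsetminus Z\to X]
\]
defines an endomorphism of $K_0^T(\var/X)$; it is the usual Hecke convolution.
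Let $\Gamma$ be the subgroup generated by the classes with $Z$ smooth and
projective.

\begin{prop}\label{prop:lift}
We have $\Theta_i\Gamma\subseteq\Gamma$, and $\MC_y\circ\,\Theta_i=\cT_i\circ\MC_y$
on $\Gamma$.
\end{prop}

\begin{proof}
If $Z$ is smooth and projective, so is the $\bbP^1$-bundle $Z'$, and
$T^*_\rho=f'^*T^*_{\pi_i}$. By the projection formula and the flat base change
$f'_*\rho^*=\pi_i^*\pi_{i*}f_*$,
\[
f'_*\lambda_y(T^*Z')
=f'_*\bigl(f'^*\lambda_y(T^*_{\pi_i})\cdot\rho^*\lambda_y(T^*Z)\bigr)
=\lambda_y(T^*_{\pi_i})\,\partial_i\,f_*\lambda_y(T^*Z).
\]
Subtract $f_*\lambda_y(T^*Z)$ and apply \eqref{E:axiom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
If $ws_i>w$, then $\pi_i$ maps $X(w)^\circ$ isomorphically onto a cell whose
preimage is $X(w)^\circ\sqcup X(ws_i)^\circ$. Thus
$\Theta_i[X(w)^\circ]=[X(ws_i)^\circ]$. Starting from the point $X(\id)^\circ$, we
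see that all cells have classes in $\Gamma$. Now apply
Proposition~\ref{prop:lift}.
\end{proof}

The same argument, starting from the point $Y(w_0)^\circ$, gives
\begin{equation}\label{E:opp}
\cT_i\MC_y(Y(u)^\circ)=\MC_y(Y(us_i)^\circ)\qquad\text{if }us_i<u.
\end{equation}

\begin{remark}
For any word, $\Theta_{i_k}\cdots\Theta_{i_1}[X(\id)^\circ]$ is by construction the
class of the complement of the boundary in the Bott--Samelson variety. So
Proposition~\ref{prop:lift} also contains the statement for non-reduced words
in \cite[Theorem~5.1]{AMSS}.
\end{remark}

\section{A recursion for localizations of the dual classes}\label{s:dual}

In this section we derive the recursion on which everything else rests, and we
prove Theorems~\ref{thm:hol} and~\ref{thm:loc}(a).

\subsection{The recursion}\label{ss:rec}
Let $\kappa=D_\id(\id)$.

\begin{prop}\label{prop:rec}
We have $\kappa\ne0$, and the functions $F_u=D_u/\kappa$ satisfy
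$F_u(\id)=\delta_{u,\id}$. For all $u,w\in W$ and all $i$, with $p=p_{w\alpha_i}$,
\begin{equation}\label{E:rec}
F_u(ws_i)=
\begin{cases}
(1-p)\,F_u(w)+tp\,F_{us_i}(w)&\text{if }us_i>u,\\
(1-tp)\,F_u(w)+p\,F_{us_i}(w)&\text{if }us_i<u.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
If $us_i>u$, then $\cT^\vee_{w_0u}=\cT^\vee_{w_0us_i}\cT^\vee_i$, so
$\cT_i^\vee D_u=D_{us_i}$. Lemma~\ref{lem:step} now gives both cases of
\eqref{E:rec} for the $D_u$. By Remark~\ref{rmk:supp}, $D_u(\id)=0$ for
$u\neq\id$. If $\kappa$ were zero too, the recursion would force $D_{w_0}=0$,
which is false.
\end{proof}

Put $x_i=e^{\alpha_i}$ and $\cP=\bbC[t,x_1,\dots,x_r]$. By \emph{degree} we mean
total degree in the $x_i$. Set
\[
Q_w=\prod_{\beta\in\Inv(w)}(1-te^\beta),\qquad
\Delta_w=\prod_{\beta\in\Inv(w)}(1-e^\beta).
\]
Roots are primitive in the root lattice, so the $1-e^\beta$ with $\beta\in R^+$
are pairwise non-associate primes of $\cP$. Write $f\equiv_\beta g$ if $f$ and $g$
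lie in the local ring of $\cP$ at $(1-e^\beta)$ and agree modulo its maximal
ideal. Every $p_\gamma$ lies in this local ring, and
\begin{equation}\label{E:pcong}
p_\beta\equiv_\beta0,\qquad
p_\gamma\equiv_\beta p_{\gamma'}\quad\text{if }\gamma-\gamma'\in\bbZ\beta .
\end{equation}

\begin{lemma}\label{lem:F}
Let $u,w\in W$.
\begin{enumerate}
\item[(a)] $F_u(w)=0$ unless $u\le w$, and
$F_w(w)=\prod_{\beta\in\Inv(w)}p_\beta=\Delta_w/Q_w$.
\item[(b)] $Q_wF_u(w)$ lies in $\cP$, has degree at most $\deg\Delta_w$, and takes
the value $\delta_{u,w}$ at $x=0$.
\item[(c)] $F_u(w)\equiv_\beta F_u(s_\beta w)$ for every $\beta\in R^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) and (b) by induction on length; they hold for $w=\id$. Let $ws_i>w$
and $\beta=w\alpha_i$, so that $\Inv(ws_i)=\Inv(w)\sqcup\{\beta\}$. If $u\le w$ or
$us_i\le w$, then $u\le ws_i$. Also $F_{ws_i}(ws_i)=p_\beta F_w(w)$ by
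\eqref{E:rec}. This gives (a).

Multiplied by $1-te^\beta$, the four coefficients in \eqref{E:rec} become
\[
(1-t)e^\beta,\qquad t(1-e^\beta),\qquad 1-t,\qquad 1-e^\beta .
\]
These are polynomials of degree at most $\deg e^\beta$, which gives the first two
claims in (b). At $x=0$ we have $p_\beta=1$ and $F_u(w)=\delta_{u,w}$, and
\eqref{E:rec} yields $F_u(ws_i)=\delta_{u,ws_i}$.

For (c), fix $\beta$ and consider the set of $w$ for which the congruence holds
for all $u$. It is nonempty: if $w\alpha_i=\beta$, then $s_\beta w=ws_i$, and we
use \eqref{E:rec} with $p_\beta\equiv_\beta0$. It is stable under $w\mapsto ws_j$,
because by \eqref{E:pcong} the coefficients of \eqref{E:rec} at $w$ and at
$s_\beta w$ are congruent. So it is all of $W$.
\end{proof}

If $\beta\in N(u,w)$ and $v\ge u$, then $s_\beta w\not\ge v$. Parts (a) and (c)
therefore give
\begin{equation}\label{E:vanish}
F_v(w)\equiv_\beta0\qquad\text{for }\beta\in N(u,w),\ v\ge u.
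\end{equation}

\subsection{Holomorphy and the localization formula}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
We have $a_{v,w}=Q_wF_v(w)/\Delta_w$. For $v\ge u$ the numerator is a polynomial,
and by \eqref{E:vanish} it is divisible by $\prod_{\beta\in N(u,w)}(1-e^\beta)$.
Hence $a_{v,w}\prod_{\beta\in S(u,w)}(1-e^\beta)\in\cP$. To obtain $m_{u,w}$, sum
over $v\ge u$. To obtain $r_{u,w}$, take $v=u$ and invert $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}\textup{(a)}]
Let $\sigma_u=\MC_y(Y(u)^\circ)/\lambda_y(T^*X)$. The class $\lambda_y(T^*X)$ is
$\lambda_y(T^*_{\pi_i})$ times a pull-back from $G/P_i$, and such pull-backs
commute with $\partial_i$. So
$\cT_i\circ\lambda_y(T^*X)=\lambda_y(T^*X)\circ\cT_i^\vee$, and \eqref{E:opp}
becomes $\cT_i^\vee\sigma_u=\sigma_{us_i}$ for $us_i<u$; compare \cite{MS}.

By Lemma~\ref{lem:step}, the $\sigma_u$ satisfy \eqref{E:rec} with $p$ and $tp$
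interchanged. The involution $\vee$ also interchanges $p$ and $tp$, so the values
$\sigma_u(w)^\vee$ satisfy \eqref{E:rec} itself. Remark~\ref{rmk:supp} and
$\sum_u\sigma_u=1$ give $\sigma_u(\id)=\delta_{u,\id}$. Therefore
$F_u(w)=\sigma_u(w)^\vee$. Substitute this in
$m_{u,w}=\sum_{v\ge u}F_v(w)/F_w(w)$ and use additivity of $\MC_y$.
\end{proof}

\section{Smoothness of Schubert varieties and factorization}\label{s:smooth}

In this section we prove Theorems~\ref{thm:BNN} and~\ref{thm:loc}(b).

\subsection{Invariant curves}
Fix $u\le w$. The exponential map identifies the open neighborhood $wB^-B/B$ of
$e_w$ with the $T$-module $V=\bigoplus_{w^{-1}\gamma<0}\fg_\gamma$. The axis
$\fg_\gamma$ corresponds to the orbit $U_\gamma e_w$ of a root subgroup, and the
positive weights of $V$ are the elements of $\Inv(w)$. Put
\[
Z=Y(u)\cap V,\qquad L=\bigoplus_{\gamma\in N(u,w)}\fg_\gamma .
\]
Parts (a) and (b) below go back to Carrell and Peterson \cite{Ca}.

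\begin{lemma}\label{lem:curves}
\leavevmode
\begin{enumerate}
\item[(a)] $Z\cap L=\{0\}$ as a set. In particular $|N(u,w)|\le\ell(u)$.
\item[(b)] If $Y(u)$ is smooth at $e_w$, its normal space there has weights
$N(u,w)$.
\item[(c)] If $Y(u)$ is smooth at $e_w$ and $\beta\in S(u,w)$, then $Y(u)$ is smooth
at $e_{s_\beta w}$. Moreover $N(u,w)$ and $N(u,s_\beta w)$ reduce to the same
multiset modulo $\bbZ\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta\in\Inv(w)$, the closure of $U_\beta e_w$ is the curve
$C_\beta=U_{-\beta}\,e_{s_\beta w}\cup\{e_w\}\simeq\bbP^1$. Since $Y(u)$ is closed
and $B^-$-stable, it contains $C_\beta$ exactly when $s_\beta w\ge u$, and it
contains $U_\gamma e_w$ for all $\gamma<0$. Thus an axis $\fg_\gamma$ lies in $Z$ if
and only if $\gamma\notin N(u,w)$.

(a) Suppose $0\ne z\in Z\cap L$. The roots indexing the nonzero coordinates of $z$
are positive and pairwise non-proportional. Choose one of them, $\gamma$, on an
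extremal ray of the cone they generate. Some cocharacter of $T$ is zero on
$\gamma$ and positive on the others, and the limit of $z$ under it is a nonzero
point of $Z\cap\fg_\gamma$. Then $\fg_\gamma\subseteq Z$, contradicting
$\gamma\in N(u,w)$. So $Z\cap L=\{0\}$, and this forces
$\dim L\le\operatorname{codim}Z=\ell(u)$.

(b) The tangent space $T_0Z$ contains the axes $\fg_\gamma$ with
$\gamma\notin N(u,w)$. By (a) there are at least $\dim Z$ of them, so at a smooth
point they span $T_0Z$.

(c) The singular locus of $Y(u)$ is closed and $B^-$-stable. It misses $e_w$, so
it misses $C_\beta$. The normal spaces to $Y(u)$ therefore form a $T$-equivariant
vector bundle on $C_\beta$. The group $H=\ker(e^\beta)\subset T$ acts trivially on
this connected curve, so the fibers at $e_w$ and $e_{s_\beta w}$ are isomorphic
$H$-modules. Two weights agree on $H$ exactly when they agree modulo
$\bbZ\beta$. Now apply (b) at both points.
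\end{proof}

\subsection{The geometric Bump--Nakasuji--Naruse conjecture}
Set
\[
\Phi_u(w)=\sum_{v\ge u}F_v(w),\qquad \Pi_u(w)=\prod_{\gamma\in N(u,w)}p_\gamma .
\]
By Lemma~\ref{lem:F}(a), $\Phi_u(w)=m_{u,w}\prod_{\beta\in\Inv(w)}p_\beta$. The
factors in \eqref{E:BNN} are the $p_\beta^{-1}$, so \eqref{E:BNN} is equivalent to
\begin{equation}\label{E:goal}
\Phi_u(w)=\Pi_u(w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:BNN}]
\emph{Smoothness implies \eqref{E:goal}.} Fix $u$ and use induction on $\ell(w)$.
Let $\beta\in\Inv(w)$. If $\beta\in N(u,w)$, both sides of \eqref{E:goal} are
$\equiv_\beta0$, by \eqref{E:vanish} and \eqref{E:pcong}. If $\beta\in S(u,w)$,
then $Y(u)$ is smooth at $e_{s_\beta w}$, and
\[
\Phi_u(w)\equiv_\beta\Phi_u(s_\beta w)=\Pi_u(s_\beta w)\equiv_\beta\Pi_u(w).
\]
The three steps are Lemma~\ref{lem:F}(c), the induction hypothesis, and
Lemma~\ref{lem:curves}(c) with \eqref{E:pcong}. Hence the polynomial
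\[
E=Q_w\bigl(\Phi_u(w)-\Pi_u(w)\bigr)\in\cP
\]
is divisible by $\Delta_w$. By Lemma~\ref{lem:F}(b), $\deg E\le\deg\Delta_w$, so
$E=c\,\Delta_w$ with $c\in\bbC[t]$. Setting $x=0$ gives $c=1-1=0$. When $w=u$ the
set $S(u,w)$ is empty, so the same argument starts the induction.

\smallskip
\emph{Equation \eqref{E:goal} implies smoothness.} It suffices to assume
\eqref{E:goal} for one complex number $t\ne1$. Let $\xi_v(w)$ be the restriction
to $e_w$ of the equivariant fundamental class of $Y(v)$. It is a homogeneous
polynomial of degree $\ell(v)$ in the roots, and $\xi_v(\id)=\delta_{v,\id}$. The
classical action of divided differences on Schubert classes \cite{KK,Bi} says
that
\begin{equation}\label{E:xi}
\xi_v(ws_i)=
\begin{cases}
\xi_v(w)&\text{if }vs_i>v,\\
\xi_v(w)+w(\alpha_i)\,\xi_{vs_i}(w)&\text{if }vs_i<v.
\end{cases}
\end{equation}
Substitute $e^\gamma=\exp((t-1)\gamma)$ and expand as power series in the simple
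roots. Then $p_\gamma=\gamma+(\text{higher terms})$. Comparing \eqref{E:rec} with
\eqref{E:xi}, induction on $\ell(w)$ shows that $F_v(w)-\xi_v(w)$ has order greater
than $\ell(v)$. Summing over $v\ge u$, we find that $\Phi_u(w)-\xi_u(w)$ has order
greater than $\ell(u)$.

The lowest term of $\Pi_u(w)$ is $\prod_{\gamma\in N(u,w)}\gamma$, which has order
at most $\ell(u)$ by Lemma~\ref{lem:curves}(a). So \eqref{E:goal} forces
\[
|N(u,w)|=\ell(u),\qquad \xi_u(w)=\prod_{\gamma\in N(u,w)}\gamma .
\]
Thus $Z$ and $L$ have complementary dimensions in $V$, and they meet only at $0$.
If $\mu$ is their intersection multiplicity, then $[Z][L]=\mu\,[0]$ in the
equivariant Chow ring of $V$, which is a polynomial ring. Here $[Z]=\xi_u(w)$, the
class $[L]$ is the product of the weights of $V$ outside $N(u,w)$, and $[0]$ is
the product of all weights of $V$. Hence $\mu=1$. A variety that meets a linear
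subspace of complementary dimension in an isolated point of multiplicity one is
smooth at that point \cite[Proposition~7.2]{Fu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}\textup{(b)}]
By Lemma~\ref{lem:curves}(b), applied to $Y(u)$ and $Y(w)$, the weights of $M$ are
$\Inv(w)\smallsetminus N(u,w)=S(u,w)$. So the claim is \eqref{E:BNN}.
\end{proof}

\begin{example}
In an irreducible root system of rank two, take $u=s_1$ and $w=s_1s_2s_1$. The
inversions are $\beta_1=\alpha_1$, $\beta_2=s_1\alpha_2$, $\beta_3=s_1s_2\alpha_1$,
and $N(u,w)=\{\beta_2\}$. Three steps of \eqref{E:rec} give
\[
\Phi_u(w)-\Pi_u(w)=(1-tp_{\beta_1}p_{\beta_3})\,(p_{\beta_1+\beta_3}-p_{\beta_2}),
\]
where $p_\gamma$ is defined by the same formula when $\gamma$ is not a root. In
type $A_2$ we have $\beta_1+\beta_3=\beta_2$, and the point is smooth. In type $B_2$
with $\alpha_1$ long we have $\beta_1+\beta_3=2\beta_2$, and the point is singular,
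with $\mu=2$.
\end{example}

\section{The principal series representation}\label{s:padic}

In this section we transfer the results to $p$-adic groups by comparing
recursions, as Nakasuji and Naruse do in \cite[Theorem~3]{NN}. The conventions
are those of \cite{Re,AMSS}.

Let $\cG$ be a split reductive group over a nonarchimedean local field with
residue field of order $q$, and let $G$ be its Langlands dual. Fix a Borel subgroup
$\cB$ with unipotent radical $\cN$, and the corresponding Iwahori subgroup $J$.
Unramified characters of the maximal torus of $\cG$ are points $\tau\in T$. Call
$\tau$ \emph{regular} if its stabilizer in $W$ is trivial and $e^\gamma(\tau)\ne1$
for all $\gamma\in R$. The space $I(\tau)^J$ of $J$-invariants in the normalized
principal series has a basis $\{\varphi_u\}$, where $\varphi_u$ is supported on
$\cB uJ$ and $\varphi_u(u)=1$. For regular $\tau$ there are intertwiners
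\[
\cA_w\colon I(\tau)\to I(w^{-1}\tau),\qquad
(\cA_wf)(g)=\int_{\cN\cap w^{-1}\cN^-w}f(wng)\,dn ,
\]
defined by analytic continuation; the integral points have volume one.
Casselman's basis $\{f_w\}$ is dual to the functionals $f\mapsto(\cA_wf)(1)$. Thus
\[
\varphi_u=\sum_w\tilde a_{u,w}f_w,\qquad\text{where }
\tilde a_{u,w}=(\cA_w\varphi_u)(1).
\]
The coefficients of Bump and Nakasuji are
$\tilde m_{u,w}=\sum_{v\ge u}\tilde a_{v,w}$.

We use three standard facts; see \cite[\S3, especially Theorem~3.4]{Cas} and
\cite{Re}. Here $T_i$ is the Hecke operator of $Js_iJ$.
\begin{enumerate}
\item[(i)] $\cA_w$ commutes with $T_i$, and $\cA_{ws_i}=\cA_{s_i}\cA_w$ if $ws_i>w$.
\item[(ii)] $T_i\varphi_u=\varphi_{us_i}$ if $us_i>u$, and
$T_i\varphi_u=q\varphi_{us_i}+(q-1)\varphi_u$ if $us_i<u$.
\item[(iii)] For $f\in I(\tau)^J$ and $z=e^{\alpha_i}(\tau)$,
\[
(\cA_{s_i}f)(1)=\frac{(1-q^{-1})z}{1-z}\,f(1)+f(s_i).
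\]
\end{enumerate}

\begin{theorem}[Bump--Nakasuji--Naruse conjecture]\label{thm:padic}
Set $y=-q$. For every regular $\tau$ we have $\tilde a_{u,w}=a_{u,w}(\tau)$ and
$\tilde m_{u,w}=m_{u,w}(\tau)$. For $u\le w$, the identity
\[
\tilde m_{u,w}=\prod_{\beta\in S(u,w)}\frac{1-q^{-1}e^\beta(\tau)}{1-e^\beta(\tau)}
\]
holds for all regular $\tau$ if and only if $Y(u)\subseteq G/B$ is smooth at $e_w$.
Whether or not it is smooth, the products of $\tilde a_{u,w}$ and $\tilde m_{u,w}$
with $\prod_{\beta\in S(u,w)}(1-e^\beta(\tau))$ extend holomorphically to $T$.
\end{theorem}

\begin{proof}
Here $t=q^{-1}$. By (ii), $f(s_i)=t\,(T_if)(1)$ for every $J$-invariant $f$. Let
$ws_i>w$, and apply (iii) to $f=\cA_w\varphi_u\in I(w^{-1}\tau)^J$. Then
$z=e^{w\alpha_i}(\tau)$, and (i) and (ii) give
\[
\tilde a_{u,ws_i}=
\begin{cases}
\dfrac{(1-t)z}{1-z}\,\tilde a_{u,w}+t\,\tilde a_{us_i,w}&\text{if }us_i>u,\\[2ex]
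\dfrac{1-t}{1-z}\,\tilde a_{u,w}+\tilde a_{us_i,w}&\text{if }us_i<u.
\end{cases}
\]
Dividing \eqref{E:rec} by $F_{ws_i}(ws_i)=p\,F_w(w)$ gives the same recursion for
$a_{u,w}$. Both families equal $\delta_{u,\id}$ at $w=\id$, so they coincide. Since
regular characters are dense in $T$, the remaining claims are
Theorems~\ref{thm:BNN} and~\ref{thm:hol} at $y=-q$.
\end{proof}

\end{document}
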